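\documentclass{amsart}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\HH{\mathbb H}
\def\PP{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\Im{\operatorname{Im}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Ap\'ery--Beukers proofs on arbitrary modular curves]
{Overconvergence of Eichler integrals and Ap\'ery--Beukers proofs on
arbitrary modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We study how small the linear forms attached to an
Ap\'ery limit of modular origin can be. We prove that their generating
function has conformal radius of convergence bounded by an absolute
constant, for all holomorphic modular forms of weight at least $3$ and
of any level. For non-cuspidal forms with integral data, the radius of
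convergence is at most $(1+\sqrt2)^4$, the value attained by Ap\'ery's
sequences. Consequently, Beukers' form for $\zeta(3)$ is essentially
the only Eisenstein series of weight at least $4$, on any modular
curve, that gives an Ap\'ery--Beukers irrationality proof.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's proof \cite{Apery} of the irrationality of $\zeta(3)$ rests
on the solutions $a_n$ and $b_n$ of the recurrence
$$
 n^3u_n=(34n^3-51n^2+27n-5)u_{n-1}-(n-1)^3u_{n-2}
$$
with $a_0=1$, $a_1=5$, $b_0=0$, $b_1=6$. If
$d_n=\operatorname{lcm}(1,\dots,n)=e^{n+o(n)}$, then $a_n$ and
$d_n^3b_n$ are integers, while
$$
 \limsup_{n\to\infty}|b_n-\zeta(3)a_n|^{1/n}=(1+\sqrt2)^{-4}.
$$
The proof succeeds because $(1+\sqrt2)^4=33.97\ldots$ exceeds
$e^3=20.08\ldots$. Beukers \cite{Beukers} derived these facts from the
modular function and the Eisenstein series
\begin{equation}\label{eq:Beukers}
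\begin{split}
 t_6(\tau)&=\left(\frac{\eta(\tau)\eta(6\tau)}
   {\eta(2\tau)\eta(3\tau)}\right)^{12}=q-12q^2+\cdots,\\
 f_6(\tau)&=E_4(\tau)-28E_4(2\tau)+63E_4(3\tau)-36E_4(6\tau),
\end{split}
\end{equation}
where $q=e^{2\pi i\tau}$.

His construction makes sense in every weight. Let $k\ge1$, and let
$$
 t=q+\cdots,\qquad A=1+\cdots,\qquad f=\sum_{n\ge1}c_nq^n\neq0
$$
be power series in $q$ that are, respectively, a modular function, a
meromorphic modular form of weight $k$, and a holomorphic modular form
of weight $k+2$ on some congruence subgroup of $SL(2,\Z)$. We assume
nothing about the genus of the group or the degree of $t$. For
$\xi\in\C$, put
\begin{equation}\label{eq:H}
 F=-\xi+\sum_{n\ge1}\frac{c_n}{n^{k+1}}q^n,\qquad
 H(t)=AF=\sum_{n\ge0}(b_n-\xi a_n)t^n,
\end{equation}
where $A=\sum a_nt^n$. Let $R$ be the radius of convergence of $H$. If
$t$, $A$ and $f$ have integer coefficients, then $a_n$ and
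$d_n^{k+1}b_n$ are integers, and the inequality
\begin{equation}\label{eq:AB}
 R>e^{k+1}
\end{equation}
implies that $\xi$ is irrational. In this situation we say that the
data give an \emph{Ap\'ery--Beukers proof}.

Yang \cite{Yang} developed a general method for evaluating the Ap\'ery
limit $\lim b_n/a_n$ of such sequences. He obtained Dirichlet
$L$-values and $L$-values of cusp forms in this way, but none of his new
examples satisfies \eqref{eq:AB}. It has remained unclear whether a
better choice of the group would reach $\zeta(5)$, $\zeta(7)$, or other
$L$-values of high weight. Following numerical work of Bortolotto and
Oliveira, Romik \cite{Romik} recently examined the Conway--Norton
moonshine groups, in a framework for odd zeta values in which $t$ is a
Hauptmodul and the weight is even. He showed that only
$\Gamma_0(6)+6$ succeeds there, and posed the classification for other
curves and weights as an open problem.

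The question has also become broader. In their proof of the
irrationality of $L(2,\chi_{-3})$, Calegari, Dimitrov and Tang
\cite{CDT} use a series \eqref{eq:H} for which \eqref{eq:AB} fails.
They replace the disc $|t|<R$ by a holomorphic map $\varphi$ of the
unit disc $\D$, not necessarily injective, such that $\varphi(0)=0$ and
$H\circ\varphi$ is meromorphic on $\D$. The role of $R$ is then played
by $|\varphi'(0)|$, which can be much larger.

The purpose of this article is to bound both quantities, with no
restriction on the level. Section \ref{sec:cont} identifies the Riemann
surface of $H$. In Section \ref{sec:general} we prove that
$$
 |\varphi'(0)|\le C_0
$$
for an \emph{absolute} constant $C_0$ (Theorem \ref{thm:uniform}). This
holds for cusp forms as well as Eisenstein series. Thus the analytic
gain stays bounded, while the rate $e^{k+1}$ that it has to beat grows
with the weight. The proof combines a bound for the Poincar\'e series of
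the symmetry group of $F$ with Selberg's spectral gap.

In Section \ref{sec:integral} we show that, for integral data, $R>1$
already forces $t$ to be one of finitely many Hauptmoduln (Theorem
\ref{thm:finite}). In Section \ref{sec:sharp} we prove the sharp bound
$$
 R\le(1+\sqrt2)^4
$$
for integral data with $f$ not a cusp form, and we show that $R>e^3$
then occurs only for $t_6$, up to the substitution $q\mapsto-q$
(Theorem \ref{thm:sharp}). This solves the classification problem for
all Eisenstein series of weight at least $4$. In particular, no modular
curve gives an Ap\'ery--Beukers proof for $\zeta(m)$ or $L(m,\chi)$,
$m\ge4$, from an Eisenstein series of weight $m+1$.

These results concern the reach of a method, and we prove no new
irrationality statement. We have not computed $C_0$. Nor have we listed
the finitely many pairs $(t,k)$ that remain possible for weight $3$ and
for cusp forms.

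\section{Analytic continuation}\label{sec:cont}

We write $\tau=x+iy$, $D=q\,d/dq$, $T=\sm1101$, and
$(G|_w\gamma)(\tau)=(c\tau+d)^{-w}G(\gamma\tau)$ for
$\gamma=\sm abcd$ of determinant $1$. Groups are regarded as subgroups
of $PSL(2,\R)$. Fix $M\ge3$ such that $t$, $A$ and $f$ are modular on
$\Gamma(M)$. By Bol's identity,
$$
 D^{k+1}(F|_{-k}\gamma)=f|_{k+2}\gamma,
$$
so $r_\gamma=F|_{-k}\gamma-F$ is a polynomial of degree at most $k$ for
$\gamma\in\Gamma(M)$. These polynomials cannot all vanish on a subgroup
of finite index. Otherwise $F$, whose coefficients grow polynomially,
would be a nonzero holomorphic modular form of negative weight.

The real line is a natural boundary for $t$. Hence a M\"obius
transformation $\gamma$ with $t\circ\gamma=t$ near one point of $\HH$
preserves $\HH$. These transformations form a discrete group, which
contains $\Gamma(M)$ with finite index.

\begin{Lemma}\label{lem:branches}
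Let $\tau(t)$ and $\tau'(t)$ be two local inverses of $t$ on the same
disc, and suppose that $(AF)(\tau')=(AF)(\tau)$. Then
$\tau'=\gamma\tau$ for some $\gamma\in SL(2,\R)$, and there is a root
of unity $\epsilon$ such that $F|_{-k}\gamma=\epsilon F$ and
$f|_{k+2}\gamma=\epsilon f$.
\end{Lemma}

\begin{proof} Let $Z\subset\PP^1$ be the finite set consisting of the
critical values of $t:X(M)\to\PP^1$ and its values at the cusps and at
the zeros and poles of $A$. Then $\HH\setminus t^{-1}(Z)$ is a covering
of $\PP^1\setminus Z$. The loops whose lifts to $X(M)$ through both
$\tau$ and $\tau'$ are closed form a subgroup of finite index in
$\pi_1(\PP^1\setminus Z)$. Such a loop continues $\tau$ and $\tau'$ to
$\delta\tau$ and $\delta'\tau'$, and each of $\delta,\delta'$ runs over
a subgroup of finite index in $\Gamma(M)$. Continuing the given
identity along the loop, we get
$$
 A(\tau)r_\delta(\tau)=A(\tau')r_{\delta'}(\tau').
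$$
The span of the $r_\delta$ is nonzero. By the cocycle relation it is
stable under a Zariski dense subgroup of $SL(2)$, so it contains all
polynomials of degree at most $k$. The same holds for the
$r_{\delta'}$. Hence the functions $A(\tau)\tau^j$ and the functions
$A(\tau')\tau'^j$, $0\le j\le k$, span the same space.

Taking quotients, we see that each of $\tau,\tau'$ is a rational
function of the other. Thus $\tau'=\gamma\tau$, and $\gamma$ is real
because it preserves $t$. Multiplication by $(A|_k\gamma)/A$ preserves
the polynomials of degree at most $k$, so this function is a constant
$\epsilon^{-1}$. The two formulas follow. Finally, $\epsilon$ is a root
of unity because a power of $\gamma$ lies in $\Gamma(M)$.
\end{proof}

We now define
\begin{align*}
 \Gamma&=\{\gamma:\ t\circ\gamma=t,\ f|_{k+2}\gamma\in\C f\},\\
 \Gamma'&=\{\gamma:\ t\circ\gamma=t,\ (AF)\circ\gamma=AF\}.
\end{align*}
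By Lemma \ref{lem:branches}, $\Gamma'$ is a subgroup of $\Gamma$. Its
index is infinite by the remark on the $r_\gamma$. The function
$y^{(k+2)/2}|f|$ is $\Gamma$-invariant, and $y^{-k/2}|F|$ is
$\Gamma'$-invariant. In both groups $T$ generates the stabilizer of
$\infty$. Since $\Gamma$ is commensurable with $PSL(2,\Z)$, each of its
elements is a multiple of a rational matrix and has a power in
$PSL(2,\Z)$. Therefore
\begin{equation}\label{eq:trace}
 (\operatorname{tr}\gamma)^2\in\Z\qquad(\gamma\in\Gamma).
\end{equation}
Let $Y$ be the non-compact Riemann surface obtained from
$\Gamma'\backslash\HH$ by adding the cusps of $\Gamma'$. It has the
local coordinate $q$ at the cusp $\infty$.

\begin{Lemma}\label{lem:lift}
Let $\varphi:\D\to\C$ be a non-constant holomorphic map with
$\varphi(0)=0$ such that the germ $H\circ\varphi$ extends
meromorphically to $\D$. Then $\varphi=t\circ\widetilde\varphi$ for a
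holomorphic map $\widetilde\varphi:\D\to Y$ that sends $0$ to the cusp
$\infty$.
\end{Lemma}

\begin{proof} Start near $0$ with the branch $\tau(\varphi(z))$ given
by the inverse series $q=t+\cdots$. It continues along every path in
$\D\setminus\varphi^{-1}(Z)$. By Lemma \ref{lem:branches} its monodromy
lies in $\Gamma'$, so it defines a map to $\Gamma'\backslash\HH$.

Near a point of the discrete set $\varphi^{-1}(Z)$, the induced map to
$X(M)$ has a Puiseux expansion. If its limit is not a cusp, then $\tau$
has a limit in $\HH$. If its limit is a cusp, then $\tau$ enters
arbitrarily small horoballs at a rational point or $\infty$, and the
local monodromy is a nontrivial parabolic element of $\Gamma'$ fixing
that point. In both cases the map to $Y$ extends.
\end{proof}

\section{General cases}\label{sec:general}

In this section the coefficients of $t$, $A$ and $f$ are arbitrary
complex numbers. The letter $C$ denotes absolute constants, which may
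change from line to line. We write $d(\cdot,\cdot)$ for the hyperbolic
distance, $B(z)$ for the hyperbolic ball of radius $1$ about $z$, and
$\mu$ for the hyperbolic area.

For each parabolic fixed point $\mathfrak a$ of $\Gamma$, choose
$\sigma_{\mathfrak a}\in SL(2,\R)$ that sends $\infty$ to $\mathfrak a$
and conjugates the stabilizer of $\mathfrak a$ to $\langle T\rangle$.
By Shimizu's lemma the horoballs
$\Im\sigma_{\mathfrak a}^{-1}\tau>1$ are disjoint. Put
$$
 h(\tau)=\max\Bigl(1,\max_{\mathfrak a}
   \Im\sigma_{\mathfrak a}^{-1}\tau\Bigr).
$$
The set $\{h=1\}$ is compact modulo $\Gamma$. Let $z_0$ be a point of
this set at which $y^{(k+2)/2}|f|$ is largest, and scale $f$ and $\xi$
so that this largest value is $1$. The maximum principle at each cusp
gives
\begin{equation}\label{eq:fbound}
 y^{(k+2)/2}|f(\tau)|\le h(\tau)^{(k+2)/2}\qquad(\tau\in\HH).
\end{equation}

The following lemma collects two geometric facts. The use of disjoint
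horoballs in the second one goes back to Sullivan \cite{Sullivan}.

\begin{Lemma}\label{lem:geometry}
Let $h(z)=1$.
\begin{enumerate}
\item For each $w\in\HH$, at most $C$ elements $\gamma\in\Gamma$
satisfy $\gamma z\in B(w)$. Hence at most $Ce^L$ elements satisfy
$d(z,\gamma z)\le L$.
\item On every hyperbolic circle about $z$, the set where $h>\ell$ has
angular measure at most $2\pi\ell^{-1/2}$, for each $\ell\ge1$.
\end{enumerate}
\end{Lemma}

\begin{proof} Conjugate $z$ to $i$. By \eqref{eq:trace}, a nontrivial
element of $\Gamma$ close to the identity is parabolic, and a parabolic
element moves $z$ by at least $d(i,i+1)$. So a fixed neighborhood of
the identity meets $\Gamma$ trivially, which gives (1).

For (2), consider one horoball, in coordinates in which it is
$\{y>1\}$. Let $y_0\le1$ be the height of $z$. The point at distance
$s$ from $z$, at angle $\theta$ from the upward direction, has height
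$$
 \frac{y_0}{e^{-s}+2\sinh s\,\sin^2(\theta/2)}.
$$
If the height exceeds $\ell$ on the arc $|\theta|<\theta_\ell$, this
formula gives $\sin^2(\theta_\ell/2)\le\ell^{-1}\sin^2(\theta_1/2)$.
Thus $\theta_\ell\le\ell^{-1/2}\theta_1$. The arcs $|\theta|<\theta_1$
of different horoballs are disjoint, and (2) follows by summing.
\end{proof}

The next lemma is the main step. The function $F$ is very small near the
distant points of a $\Gamma'$-orbit, and a function of bounded
characteristic cannot be small on too large a set. Both effects are
proportional to $k$, so the weight cancels.

\begin{Lemma}\label{lem:poincare}
For every $z\in\Gamma z_0$ we have
$\sum_{\gamma\in\Gamma'}e^{-d(z,\gamma z)}\le C$.
\end{Lemma}

\begin{proof} Identify $\HH$ with $\D$ so that $z$ becomes $0$, and
transport $F$ and $f$ with their weights. After multiplying by
constants, we obtain holomorphic functions $G=\sum g_jw^j$ and $f_1$ on
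$\D$ with
$$
 G^{(k+1)}=(k+1)!\,f_1,\quad |f_1(0)|=1,\quad
 (1-|w|^2)^{(k+2)/2}|f_1(w)|\le h(w)^{(k+2)/2},
$$
such that $(1-|w|^2)^{-k/2}|G(w)|$ is $\Gamma'$-invariant. Let
$K=\max_{j\le k+1}|g_j|$. Since $|g_{k+1}|=1$, we have $K\ge1$.

Put $m(\theta)=\sup_{0\le r<1}(1-r)^{1/4}h(re^{i\theta})\ge1$. The
function $\log h$ is $1$-Lipschitz, so up to an absolute factor it
suffices to take the supremum over $r=1-e^{-n}$, $n\ge0$. By Lemma
\ref{lem:geometry}(2), the set where $m>\ell$ has measure at most
$C\sum_n(\ell e^{n/4})^{-1/2}\le C\ell^{-1/2}$. Hence
$\int_0^{2\pi}\log m(\theta)\,d\theta\le C$. Taylor's formula
$$
 G(w)=\sum_{j\le k}g_jw^j+(k+1)\int_0^w(w-u)^kf_1(u)\,du
$$
now gives
\begin{align*}
 |G(re^{i\theta})|
 &\le(k+1)K+(k+1)m(\theta)^{(k+2)/2}\int_0^1(1-s)^{(3k-2)/8-1}\,ds\\
 &\le(k+17)K\,m(\theta)^{(k+2)/2}.
\end{align*}
Therefore $\log^+(|G|/K)$ has a harmonic majorant $v\ge0$ with
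$v(0)\le Ck$. By Harnack's inequality, $v\le Ck$ on the disc
$B_0=\{|w|\le1/2\}$. Consider the nonnegative superharmonic function
$$
 u=v-\log(|G|/K).
$$
By Cauchy's inequality, there is a point $w_0\in B_0$ with
$|G(w_0)|\ge2^{-k-1}K$. Thus
\begin{equation}\label{eq:usmall}
 u(w_0)\le Ck.
\end{equation}
On the other hand, $\log(|G|/K)\le Ck$ on $B_0$. By invariance,
$\log(|G|/K)\le Ck-\frac k2d(0,\gamma0)$ on $\gamma B_0$ for
$\gamma\in\Gamma'$. So, if $L_0$ exceeds a suitable absolute constant,
\begin{equation}\label{eq:ularge}
 u\ge kL_0/4\quad\text{on }\gamma B_0
 \qquad(\gamma\in\Gamma',\ d(0,\gamma0)>L_0).
\end{equation}

Let $P(L)$ be the sum of $e^{-d(0,\gamma0)}$ over the
$\gamma\in\Gamma'$ with $d(0,\gamma0)\le L$. The function
$p(w)=\min(\log2,-\log|w|)$ lies between two absolute multiples of
$e^{-d(0,w)}$. For $L>L_0$ put
$$
 U_L(w)=\sum_{\gamma\in\Gamma',\ L_0<d(0,\gamma0)\le L}p(\gamma^{-1}w).
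$$
On each of the discs $\gamma B_0$ that occur in this sum we have
$U_L\le CP(2L)$, by the triangle inequality. Outside these discs $U_L$
is harmonic, and it vanishes on the unit circle. By \eqref{eq:ularge}
and the maximum principle, $U_L\le CP(2L)u/(kL_0)$ on all of $\D$.
Evaluating at $w_0$ and using \eqref{eq:usmall}, we find
$$
 P(L)-P(L_0)\le\frac C{L_0}P(2L),
$$
where $C$ does not depend on $L_0$. Fix an absolute $L_0$ with
$C/L_0\le1/4$. Lemma \ref{lem:geometry}(1) gives $P(L)\le C(1+L)$, so
iteration yields
$$
 P(L)\le\tfrac43P(L_0)+4^{-n}C(1+2^nL).
$$
Letting $n\to\infty$, we obtain $P(L)\le C$.
\end{proof}

For a $\Gamma'$-invariant function $\psi$, write
$\E(\psi)=\int_{\Gamma'\backslash\HH}|\nabla\psi|^2\,d\mu$. This
integral depends only on the conformal structure of $Y$.

\begin{Lemma}\label{lem:energy}
Let $\psi:Y\to[0,1]$ be a Lipschitz function of compact support that
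equals $1$ on the image of $\{y\ge1\}$. Then $\E(\psi)\ge1/C$.
\end{Lemma}

\begin{proof} Write $\E=\E(\psi)$, and let $z\in\Gamma z_0$. Let $p_1$
be the hyperbolic Green potential of $B(z)$, so that $-\Delta p_1$ is
the indicator function of $B(z)$ and $0<p_1\le Ce^{-d(z,\cdot)}$. By
Lemma \ref{lem:poincare}, the sum
$U=\sum_{\gamma\in\Gamma'}p_1\circ\gamma$ converges and is at most $C$
on $B(z)$. Unfolding and integrating by parts, we get
$$
 \int_{B(z)}\frac{\psi^2}U\,d\mu
 =\int_{\Gamma'\backslash\HH}\left(
   \frac{2\psi\,\nabla\psi\cdot\nabla U}U
  -\frac{\psi^2|\nabla U|^2}{U^2}\right)d\mu\le\E.
$$
To be precise, we apply this first to $\psi$ multiplied by logarithmic
cut-offs at the finitely many cusps in its support. This changes the
energy arbitrarily little, and the inequality passes to the limit. Thus
\begin{equation}\label{eq:hardy}
 \int_{B(z)}\psi^2\,d\mu\le C\E\qquad(z\in\Gamma z_0).
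\end{equation}

Now put $\Psi(\tau)=\max_{\delta\in\Gamma'\backslash\Gamma}
\psi(\delta\tau)$. Locally only finitely many terms are nonzero. Hence
$\Psi$ is a locally Lipschitz $\Gamma$-invariant function, and
$\int_{\Gamma\backslash\HH}|\nabla\Psi|^2\,d\mu\le\E$. Let $m_\delta$
be the mean of $\psi\circ\delta$ on $B=B(z_0)$. By \eqref{eq:hardy},
$m_\delta^2\le C\E$. Poincar\'e's inequality on $B$ and Lemma
\ref{lem:geometry}(1) give
$$
 \sum_\delta\int_B(\psi\circ\delta-m_\delta)^2\,d\mu
 \le C\sum_\delta\int_B|\nabla(\psi\circ\delta)|^2\,d\mu\le C\E.
$$
Since $\Psi^2\le2\max_\delta m_\delta^2
+2\sum_\delta(\psi\circ\delta-m_\delta)^2$, it follows that
$\int_B\Psi^2\,d\mu\le C\E$.

Let $a$ be the mean of $\Psi$ on $\Gamma\backslash\HH$. As $\Gamma$
contains $\Gamma(M)$, Selberg's theorem \cite{Selberg} that
$\lambda_1\ge3/16$ shows that
$$
 \int_{\Gamma\backslash\HH}(\Psi-a)^2\,d\mu\le\tfrac{16}3\E.
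$$
The strip $0\le x<1$, $y>1$ embeds in $\Gamma\backslash\HH$ and has
area $1$, and $\Psi=1$ there. Hence $(1-a)^2\le C\E$. The ball $B$ maps
to $\Gamma\backslash\HH$ with bounded multiplicity, so
$\int_B(\Psi-a)^2\,d\mu\le C\E$, and hence $a^2\le C\E$. Together these
give $1\le C\E$.
\end{proof}

\begin{Theorem}\label{thm:uniform}
There is an absolute constant $C_0$ with the following property. Let
$H$ be a series \eqref{eq:H}, for any $k\ge1$, any level and any
$\xi\in\C$. If $\varphi:\D\to\C$ is holomorphic, $\varphi(0)=0$, and
$H\circ\varphi$ extends meromorphically to $\D$, then
$$
 |\varphi'(0)|\le C_0.
$$
In particular, $R\le C_0$.
\end{Theorem}

\begin{proof} Assume that $\varphi'(0)\ne0$, and let
$\widetilde\varphi$ be given by Lemma \ref{lem:lift}. For $r<1$, choose
a relatively compact, smoothly bounded domain $V\subset Y$ that contains
the images of $\{|z|\le r\}$ and $\{y\ge1/2\}$. Let
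$$
 g=-\log|q|+\rho+o(1)
$$
be the Green function of $V$ with pole at the cusp $\infty$, extended
by zero outside $V$. By the maximum principle,
$g(\widetilde\varphi(z))\ge\log(r/|z|)$ for $|z|\le r$. Since
$t=q+\cdots$, this gives $\log|r\varphi'(0)|\le\rho$.

It remains to bound $\rho$, and we may suppose that $\rho>0$. The
function $g-2\pi y+\pi$ is harmonic and nonnegative on
$|q|<e^{-\pi}$, with value $\rho+\pi$ at $q=0$. Harnack's inequality
shows that $g\ge\rho/2$ for $y\ge1$. So Lemma \ref{lem:energy} applies
to $\psi=\min(1,2g/\rho)$. The flux of $g$ through a level curve is
$2\pi$, so $\E(\psi)=4\pi/\rho$. Hence $\rho\le C$, and we let
$r\to1$.
\end{proof}

\section{Integral cases}\label{sec:integral}

From now on we assume that $t$ and $f$ have integer coefficients and
that $R>1$. No condition on the coefficients of $A$ is needed. Lemma
\ref{lem:lift}, with $\varphi(z)=Rz$, gives a holomorphic section
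$$
 \iota:\{|t|<R\}\to Y
$$
of the map $t$. Let $\Sigma$ be the set of finite values of $1/t$ at
the elliptic points and cusps of $\Gamma$.

\begin{Lemma}\label{lem:haupt}
The group $\Gamma$ is the full stabilizer of $t$, and $t$ is a
Hauptmodul for it. The set $\Sigma$ is stable under
$\operatorname{Aut}(\C)$, and at least two of its elements have modulus
at most $1/R$. Moreover, $f$ vanishes at every cusp where $|t|<R$.
\end{Lemma}

\begin{proof} Let $\{\tau,t\}$ be the Schwarzian derivative. For a
suitable $n\ge1$, the modular functions
$$
 2t^2\{\tau,t\}\qquad\text{and}\qquad
 \bigl(f^2/(Dt/t)^{k+2}\bigr)^n
$$
are $\Gamma'$-invariant. Through $\iota$ they become meromorphic
functions on $|t|<R$. Since $q\in t+t^2\Z[[t]]$, both lie in
$\Z[[t]]$. By Borel's theorem \cite{Borel}, an integer power series
that is meromorphic on a disc of radius greater than $1$ is rational.
So both functions lie in $\Q(t)$.

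The statement for the second function shows that every $\gamma$
preserving $t$ multiplies $f$ by a constant. The statement for the first
shows that any two local inverses of $t$ differ by a M\"obius
transformation, which then lies in $\Gamma$. Thus $t$ is a Hauptmodul.
The set $\Sigma$ consists of the finite poles of $\{\tau,1/t\}$, a
rational function of $1/t$ over $\Q$, so it is Galois stable.

Away from the values of $t$ at elliptic points and cusps,
$Y\to\PP^1$ is a connected covering with $[\Gamma:\Gamma']$ sheets.
Every loop in $|t|<R$ fixes the sheet $\iota$. If at most one of these
values lay outside that disc, such loops would generate the fundamental
group, and we would have $\Gamma'=\Gamma$. This is impossible.

Finally, if $|t|<R$ at a cusp of $\Gamma$, then $\iota$ maps it to a
cusp $g\infty$ of $\Gamma'$. So $F|_{-k}g$ is periodic, and its
derivative $f|_{k+2}g$ has no constant term.
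\end{proof}

We shall use two standard facts about a modular form $\phi$ on
$\Gamma(M)$ that is holomorphic on $\HH$, with poles allowed at the
cusps. First, if its coefficients lie in a number field, then they have
bounded denominators \cite[Theorem 3.52]{Shimura}. Second, let
$\sigma\in\operatorname{Aut}(\C)$ raise $M$-th roots of unity to the
power $u$, and let it act on Fourier coefficients. Then, for
$g=\sm abcd\in SL(2,\Z)$,
\begin{equation}\label{eq:galois}
 (\phi|g)^\sigma=\phi^\sigma|g_\sigma,\qquad g_\sigma\in SL(2,\Z),
 \quad g_\sigma\equiv\sm a{ub}{u^{-1}c}d\pmod M.
\end{equation}
See \cite[Chapter 6]{Shimura} and \cite{BN}.

\begin{Lemma}\label{lem:integral}
For every $g\in SL(2,\Z)$, the Fourier coefficients of $(1/t)\circ g$
are algebraic integers. The elements of $\Sigma$ are algebraic
integers.
\end{Lemma}

\begin{proof} Let $J(\tau)=\prod j(\gamma\tau)$, where $\gamma$ runs
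over $(\Gamma\cap PSL(2,\Z))\backslash\Gamma$. Each factor of
$J\circ g$ has the form $j(a\tau+b)$ with $a,b\in\Q$ and $a>0$. So
$J\circ g$ has a pole at $\infty$, its coefficients are integers of a
cyclotomic field $K$, and its leading coefficient is a root of unity.
We take $K$ large enough to contain the coefficients of $t\circ g$. The
case $g=1$ gives
$$
 J=t^{-e}u(t),\qquad e\ge1,\quad u\in\mathcal O_K[[t]]^\times.
$$
As $J$ is $\Gamma$-invariant, $u=P_1/P_2$ with $P_1,P_2\in K[t]$.

Fix a prime of $K$. On Fourier series with bounded denominators, the
largest absolute value of a coefficient at this prime is a
multiplicative norm $\|\cdot\|$. We extend it to the completed field of
fractions. The function $1/t$ is holomorphic on $\HH$, so
$(1/t)\circ g$ has bounded denominators. Suppose that its norm exceeds
$1$. Then $\|t\circ g\|<1$, and we may substitute $t\circ g$ in the
identity $P_2u=P_1$. This gives $\|J\circ g\|=\|t\circ g\|^{-e}>1$, a
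contradiction.

This proves the first assertion, and the second for cusps. It also shows
that $1/t$ is integral over $\Z[j]$. Elliptic points of $\Gamma$ are
imaginary quadratic, so $j$, and hence $1/t$, takes algebraic integer
values there.
\end{proof}

\begin{Lemma}\label{lem:cusp}
If $f$ is not a cusp form, then the pole of $t$ is a cusp. Whenever the
pole of $t$ is a cusp $g\infty$, $g\in SL(2,\Z)$, the leading
coefficient of $(1/t)\circ g$ has modulus at least $1$.
\end{Lemma}

\begin{proof} Suppose that $f$ does not vanish at $g\infty$, and let
$\beta\in\Sigma$ be the value of $1/t$ there. By \eqref{eq:galois}, $f$
does not vanish at $g_\sigma\infty$, where the value of $1/t$ is
$\beta^\sigma$. Lemma \ref{lem:haupt} gives $|\beta^\sigma|\le1/R<1$
for all $\sigma$. Since $\beta$ is an algebraic integer, $\beta=0$.

Now let $1/t$ vanish at $g\infty$, with leading coefficient $\lambda$.
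Then it vanishes at $g_\sigma\infty$, with leading coefficient
$\lambda^\sigma$. These two cusps are $\Gamma$-equivalent, so
$t(g_\sigma\tau)=t(g(a\tau+b))$ for some real $a>0$ and $b$. Hence
$|\lambda^\sigma|=|\lambda|$ for all $\sigma$. As $\lambda$ is a nonzero
algebraic integer, $|\lambda|\ge1$.
\end{proof}

\begin{Theorem}\label{thm:finite}
Only finitely many $t\in q+q^2\Z[[q]]$ admit a series \eqref{eq:H}, of
any weight and level, with $f\in\Z[[q]]$ and $R>1$. Each of them is a
Hauptmodul. Only finitely many pairs $(t,k)$ occur in Ap\'ery--Beukers
proofs.
\end{Theorem}

\begin{proof} By Thompson's theorem \cite{Thompson}, the discrete
groups of genus zero that contain a principal congruence subgroup fall
into finitely many conjugacy classes in $PSL(2,\R)$. Each has finitely
many cusps. By Lemma \ref{lem:haupt}, we therefore have
$1/t=\zeta\,\Theta(\zeta q)+b$, where $|\zeta|=1$, $b\in\Z$, and
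$\Theta=q^{-1}+\sum_{n\ge1}\theta_nq^n$ belongs to a finite list. Some
$\theta_n$ is nonzero, and $\zeta^{n+1}\theta_n$ is real. This leaves
finitely many $\zeta$. Since $\Sigma$ meets the unit disc, it leaves
finitely many $b$. Theorem \ref{thm:uniform} bounds $k$ under
\eqref{eq:AB}.
\end{proof}

\section{Non-cuspidal cases}\label{sec:sharp}

We keep the assumptions of the previous section, and suppose in addition
that the pole of $t$ is a cusp $g\infty$ and that
$$
 R>e^3.
$$
The idea is to study $\Gamma$ from this second cusp. Choose $a,b\in\Q$,
$a>0$, such that the map $\kappa\tau=g(a\tau+b)$ conjugates $\Gamma$ to
a group $\Gamma^*=\kappa^{-1}\Gamma\kappa$ in which $T$ generates the
stabilizer of $\infty$. The value of $b$ will be fixed below. By Lemma
\ref{lem:cusp},
$$
 S=\lambda\,t\circ\kappa=q^{-1}+s_0+s_1q+\cdots
 \qquad\text{with }|\lambda|\ge1.
$$
The function $S$ is a Hauptmodul with stabilizer $\Gamma^*$, and its
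zero is a cusp. Since $t=q+\cdots$, the leading coefficient of $S$ at
that cusp has modulus $|\lambda|$.

By Lemma \ref{lem:haupt} there is an $\alpha\in\Sigma$ with
$0<|\alpha|\le1/R$. It is an algebraic integer, hence irrational, and
its conjugates also lie in $\Sigma$. So $\Gamma^*$ has two cusps and at
least two further classes of elliptic points or cusps. Therefore
\begin{equation}\label{eq:area}
 \mu(\Gamma^*\backslash\HH)\ge2\pi.
\end{equation}

Let $c$ be the least positive lower left entry of an element of
$\Gamma^*$, and put $N=c^2$. The half-plane $y>1/c$ is disjoint from its
images under $\Gamma^*\setminus\langle T\rangle$. Hence $S$ is
univalent on $|q|<e^{-2\pi/c}$, and it omits the values $0$ and
$\lambda/\alpha$ there. By a classical consequence of Bieberbach's
inequality \cite[Chapter 1]{Pommerenke}, every omitted value lies
within $2e^{2\pi/c}$ of $s_0$. Thus
\begin{equation}\label{eq:koebe}
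 R\le|\lambda|R\le|\lambda/\alpha|\le|s_0|+2e^{2\pi/\sqrt N}
 \le4e^{2\pi/\sqrt N}.
\end{equation}
Since $R>e^3$, it follows that $N<15.2$.

\begin{Lemma}\label{lem:fricke}
The number $N$ is an integer with $5\le N\le15$, and $b$ can be chosen
so that $\Gamma^*$ contains $W_N:\tau\mapsto-1/(N\tau)$.
\end{Lemma}

\begin{proof} Take $\gamma\in\Gamma^*$ with lower left entry $c$, and
choose $b$ so that $\gamma\infty=0$. Then $\gamma=\sm0{-1/c}cd$, and
$\Gamma^*$ contains $U=\gamma T^{-1}\gamma^{-1}=\sm10N1$. The numbers
$N$ and $m=cd$ are rational. Applying \eqref{eq:trace} to $TU$ and to
$\gamma$, we find that $N$ and $m$ are integers and that $N\mid m^2$.
Replacing $\gamma$ by $\gamma T^n$, we may assume that $|m|\le N/2$.

We must exclude the cases $m=0$, $N\le4$, and
$$
 (N,|m|)=(4,2),\ (8,4),\ (9,3),\ (12,6).
$$
The isometric circles of $\gamma^{\pm1}T^n$ have radius $1/c$ and
centers in $\Z$ and $-m/N+\Z$. In all these cases
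$1-|m|/N\le2/c$, so the closed discs that they bound cover the real
line. Every orbit meets the part of the strip $0\le x\le1$ outside the
open discs. The region above a semicircle has area $\pi$. There are at
most two semicircles per period, and if there are two they overlap,
because $c<4$. So $\Gamma^*\backslash\HH$ has area less than $2\pi$,
contrary to \eqref{eq:area}.
\end{proof}

\begin{Lemma}\label{lem:gamma0}
The group $\Gamma^*$ contains $\Gamma_0(N)$.
\end{Lemma}

\begin{proof} It contains $T$, $U$ and a principal congruence subgroup,
and these generate a group containing $\Gamma_1(N)$. Indeed, by the
Chinese remainder theorem it suffices to check this modulo a power of a
prime $p$. If $p\nmid N$, then $T$ and $U$ generate $SL(2,\Z/p^n)$. If
$p\mid N$, an element of $\Gamma_1(N)$ is congruent to
$U^i\operatorname{diag}(u,u^{-1})T^j$ with $u\equiv1\pmod N$, and the
matrices $T^lU$ supply all such $u$.

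Let $\sigma\in\operatorname{Aut}(\C)$. As in the proof of Lemma
\ref{lem:cusp}, $S^\sigma(\tau)$ is a constant multiple of
$S(\tau+x_\sigma)$ for some real $x_\sigma$. On the other hand,
\eqref{eq:galois} in level $N$ shows that $S^\sigma$ is invariant under
$\Gamma_1(N)$. Applied to the identity $S(-1/\tau)=S(\tau/N)$, it also
shows that $S^\sigma$ is invariant under $\delta W_N$, where
$\delta\equiv\operatorname{diag}(u,u^{-1})\pmod N$. Here $u$ runs over
all units modulo $N$ as $\sigma$ varies. So the lemma follows if every
$x_\sigma$ is an integer.

Suppose that some $x_\sigma=m/N$ is not an integer. Then $\Gamma^*$
contains the translate
$$
 U'=\begin{pmatrix}1+m&-m^2/N\\N&1-m\end{pmatrix}
$$
of $U$, and $m$ is rational because $x_\sigma$ is a cusp. The traces of
$U^{-1}U'$ and $W_NU'$ are $2+m^2$ and $\pm(N+m^2)/\sqrt N$. By
\eqref{eq:trace}, $m$ is an integer and $N\mid m^4$, while $N\nmid m$.
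Thus $N=8$ and $2\mid m$, or $N=9$ and $3\mid m$, or $N=12$ and
$6\mid m$. If $N=8$ and $m\equiv2\pmod4$, we replace $U'$ by $U'^2$. In
every case we obtain an element of $\Gamma_0(N)$ whose upper left entry
generates $(\Z/N)^\times/\{\pm1\}$.
\end{proof}

Thus $\Gamma^*$ contains $G_N=\langle\Gamma_0(N),W_N\rangle$. Since
$\Gamma^*$ has at least two cusps, $N$ is not prime. For the remaining
values, $G_N$ has the following Hauptmodul $S_N$ \cite{CN}, where
$\eta_d=\eta(d\tau)$.
$$
\begin{array}{c|c|c|c|c}
 N&S_N&\text{cusps}&\text{constant term}&2e^{2\pi/\sqrt N}\\ \hline
 6&(\eta_2\eta_3/\eta_1\eta_6)^{12}&2&12&<26.1\\
 8&(\eta_2\eta_4/\eta_1\eta_8)^8&2&8&<18.5\\
 9&(\eta_3^2/\eta_1\eta_9)^6&2&6&<16.3\\
 10&(\eta_2\eta_5/\eta_1\eta_{10})^6&2&6&<14.6\\
 12&(\eta_3\eta_4/\eta_1\eta_{12})^4&3&4&<12.3\\
 14&(\eta_2\eta_7/\eta_1\eta_{14})^4&2&4&<10.8\\
 15&(\eta_3\eta_5/\eta_1\eta_{15})^3&2&3&<10.2
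\end{array}
$$
On $X(G_N)$ the function $S$ has a simple pole at $\infty$, and its
divisor is supported on the cusps. Hence $S=S_N$ and $\Gamma^*=G_N$
when $N\ne12$. Recall that at a cusp with denominator $e$, the leading
coefficient of a quotient $\prod\eta_d^{r_d}$ of weight zero has modulus
$\prod(\gcd(e,d)/d)^{r_d/2}$. This gives $|\lambda|=1,16,27,1$ for
$N=6,8,9,10$. We now go through the cases.
\medskip

\noindent{\bf The cases $N=8,9,14,15$.} Here \eqref{eq:koebe} gives
$R<26.5/16$, $R<22.3/27$, $R<14.8$ and $R<13.2$, respectively. Each of
these contradicts $R>e^3$.
\medskip

\noindent{\bf The case $N=12$.} The function $S_{12}$ vanishes at the
cusp $1/3$ and has a value $\epsilon$ of modulus $1$ at the cusp $1/2$.
So $S=S_{12}^{1-n}(S_{12}-\epsilon)^n$ for some integer $n$. The area of
$G_{12}\backslash\HH$ is $4\pi$, so \eqref{eq:area} shows that $S$ has
degree at most $2$ in $S_{12}$. Thus $-1\le n\le2$ and
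$|s_0|=|4-n\epsilon|\le6$. Now \eqref{eq:koebe} gives $R<18.3$, a
contradiction.
\medskip

\noindent{\bf The case $N=10$.} The group $G_{10}$ has three classes of
elliptic points. At $\tau=i/\sqrt{10}$ we have
$$
 S=q^{-1}\prod_{\gcd(n,10)=1}(1-q^n)^{-6}=17.94\ldots.
$$
The Atkin--Lehner involution $w_2$ interchanges the two cusps, so it
replaces $|S|$ by $1/|S|$. It permutes the three elliptic values, which
therefore have moduli $17.94\ldots$, $1/17.94\ldots$ and $1$. Hence
$R\le|\lambda/\alpha|<18$, a contradiction.
\medskip

\noindent{\bf The case $N=6$.} Now $S=1/t_6$, whose elliptic values are
$17\pm12\sqrt2$ \cite{Beukers,Yang}. So
$R\le17+12\sqrt2=(1+\sqrt2)^4$. The involution $w_2$ interchanges the
cusps of $G_6$ and takes $S$ to a multiple of $t_6$. It follows that
$t(\tau)$ is a multiple of a translate of $t_6(\tau)$. That is,
$t=\zeta^{-1}t_6(\zeta q)=q-12\zeta q^2+\cdots$ with $|\zeta|=1$, and
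rationality forces $\zeta=\pm1$.
\medskip

Together with Lemma \ref{lem:cusp}, this proves the following theorem.

\begin{Theorem}\label{thm:sharp}
Let $H$ be a series \eqref{eq:H}, for any $k\ge1$ and any level, where
$t$ and $f$ have integer coefficients. Assume that $f$ is not a cusp
form, or that $t$ has a pole at a cusp. Then, for every $\xi\in\C$,
$$
 \limsup_{n\to\infty}|b_n-\xi a_n|^{1/n}\ge(1+\sqrt2)^{-4}.
$$
Equality holds for Ap\'ery's sequences. The left side is at least
$e^{-3}$ unless $t=t_6(q)$ or $t=-t_6(-q)$.
\end{Theorem}

\begin{Corollary}
Suppose that $t,A,f,\xi$ give an Ap\'ery--Beukers proof, where $f$ has
weight at least $4$ and is not a cusp form. Then $f$ has weight $4$, and
$t=t_6$ after replacing $t,A,f$ by $-t(-q),A(-q),f(-q)$ if necessary.
If $f$ is an Eisenstein series, then $f=\beta f_6$ and
$\xi=40\beta\zeta(3)$ for some $\beta\in\Q^\times$.
\end{Corollary}

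\begin{proof} Since $e^4>(1+\sqrt2)^4$, the first assertion follows
from Theorem \ref{thm:sharp}. By Lemma \ref{lem:haupt}, $f$ is modular
on $G_6$ with a character. This character is trivial on parabolic
elements, since $f$ is a series in $q$ and does not vanish at the second
cusp. Parabolic elements generate $\Gamma_0(6)/\{\pm1\}$, so $f$ is
modular on $\Gamma_0(6)$ and $f|_4W_6=\epsilon f$ with $\epsilon=\pm1$.

The section $\iota$ maps the segment $[0,17-12\sqrt2]$ to the imaginary
axis between $i\infty$ and $i/\sqrt6$. Since $t$ is unramified along
the image of $\iota$, we have $W_6\in\Gamma'$. Hence
$\epsilon F(iy)=-6y^2F(i/(6y))=O(y^2)$ as $y\to0$. Mellin inversion
gives $F(iy)=L(3,f)-\xi-2\pi yL(2,f)+O(y^2)$, so
\begin{equation}\label{eq:Lconditions}
 \xi=L(3,f),\qquad L(2,f)=0.
\end{equation}

Now let $f=\sum_{d\mid6}\beta_dE_4(d\tau)$. Then $\sum\beta_d=0$,
$\beta_6=36\epsilon\beta_1$, $\beta_3=9\epsilon\beta_2/4$, and
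$$
 L(s,f)=240\,\zeta(s)\zeta(s-3)\sum_{d\mid6}\beta_dd^{-s}.
$$
If $\epsilon=1$, then $\beta_2=-148\beta_1/13$ and
$\sum\beta_dd^{-2}=-48\beta_1/13\ne0$, contrary to
\eqref{eq:Lconditions}. So $\epsilon=-1$, which gives $f=\beta_1f_6$
and $\xi=L(3,f)=40\beta_1\zeta(3)$.
\end{proof}

\noindent{\bf Remark.} Theorems \ref{thm:uniform} and \ref{thm:sharp}
do not involve the denominators of $b_n$, which enter only through
\eqref{eq:AB}. For the forms $f=\sum\beta_dE_{k+2}(d\tau)$ with
$\beta_1\ne0$ that lead to $\zeta(k+1)$, the exponent $k+1$ there is the
true growth rate of the common denominator of $b_0,\dots,b_n$. Indeed,
for every large prime $p$ the coefficient $c_p$ is prime to $p$, and
$b_p-c_p/p^{k+1}$ is $p$-integral.

\end{document}
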